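\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\M}{\mathbb M}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\HH}{\mathsf H}
\newcommand{\OO}{\mathcal O}
\newcommand{\mm}{\mathfrak m}
\newcommand{\w}{\widetilde}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Mat}{Mat}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Cohomology of type-definable groups]{Cohomology of type-definable groups in o-minimal structures: acyclicity and torsion}
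\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a type-definable subgroup of a group definable in an arbitrary o-minimal structure. We show that $H$ is cohomologically acyclic if and only if it is torsion free, and that in all cases $H$ has the cohomology ring of a compact Lie group. This extends Berarducci's theorem on the infinitesimal subgroup of a definably compact group over a field. We assume neither a field, nor definable compactness, nor that $H$ has bounded index.
\end{abstract}

\maketitle

\section{Introduction}

Berarducci \cite{B:09} proved that the infinitesimal subgroup $G^{00}$ of a definably compact group $G$ in an o-minimal expansion of a field is acyclic, and deduced that $G$ and the Lie group $G/G^{00}$ have the same cohomology. In this paper $G$ is any definable group in any o-minimal structure, and $H$ is any type-definable subgroup of $G$. We prove the following.
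\begin{enumerate}
\item[(A)] $H$ is acyclic if and only if it is torsion free (Theorem \ref{acyclic}).
\item[(B)] The identity component $H^0$ has finite index in $H$. It is a product $LB$ of type-definable subgroups, where $B$ and $L^{00}$ are torsion free, and it has the cohomology ring of the compact Lie group $L/L^{00}$ (Theorem \ref{main}).
\end{enumerate}
It follows that the natural map from the cohomology of $H/H^{00}$ to that of $H$ is an isomorphism exactly when $H^{00}$ is torsion free. This happens for every $H$ if $G$ is definably compact or solvable. The case $H=G$ gives both results of \cite{B:09} in every o-minimal structure.

Let us fix the terminology. We work in a densely ordered o-minimal structure $\M$, which is $\kappa$-saturated and strongly $\kappa$-homogeneous for a large $\kappa$. {\bf Small} and {\bf bounded} mean of size $<\kappa$, and a {\bf type-definable} set is a small intersection of definable sets. Its dimension is the least dimension of a definable superset. A {\bf type-definable group} is always a type-definable subgroup of a definable group, and definable groups carry the manifold topology of \cite{P:88}. The smallest type-definable subgroup of bounded index of $H$ is denoted $H^{00}$. Bounded quotients carry the {\bf logic topology}, whose closed sets are those with type-definable preimage. We use freely that a definable abelian group has finitely many elements of each finite order, and is divisible if definably connected \cite{St:94}.

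For definably compact groups over a field, the comparison of \cite{B:09} has been strengthened to homotopy type \cite{Ba:11,BM:11}, to the homotopy groups of preimages of open subsets of $G/G^{00}$ \cite{AB:18}, and to homeomorphism type for abelian groups of dimension $\neq4$ \cite{BB:12}. Also over a field, torsion free \emph{definable} groups are definably contractible \cite{PS:05}, and the topology of a definable group reduces to the definably compact case \cite{C:14}. For arbitrary o-minimal structures, \cite{EMPRT:17} proves Pillay's conjecture and computes the rational cohomology of definably compact abelian groups. These results concern definable groups and subgroups of bounded index. The proof in \cite{B:09} uses compact domination to find small cells containing $G^{00}$, and this method is not available when the index is unbounded.

Our proof of (A) uses roots instead. A version of the necklace splitting theorem shows that, near a torsion free $H$, all the iterated $p$-th root maps are defined and continuous on one definable set. A cohomology class of lowest positive degree is then divisible by all powers of $p$ in a finitely generated group, for every $p$, and so it vanishes. For (B) we reduce to linear groups and use the valuation ring generated by the traces of the elements of $H$.

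\begin{remark}\label{choice}
By \cite[Thm.~3 and \S4]{EPR:14}, every definable group $G$ injects definably into a finite product of group-intervals, and these have definable choice after naming finitely many parameters. Place the intervals end to end, with one point between consecutive ones. The structure induced on this order is o-minimal and stably embedded (see \cite{HO:10}). Passing to it changes neither the definable subsets of the powers of $G$ nor their topology. So \emph{we assume from now on that $\M$ has definable choice}. Then quotients of definable groups are definable, and $M\langle b\rangle=\operatorname{dcl}(Mb)$ is a model whenever $M\prec\M$.
\end{remark}

\section{Types}

Let $\ov\M=\M\cup\{\pm\infty\}$. A {\bf space} is a type-definable subset of a finite product of definable groups and copies of $\ov\M$. A {\bf map} of spaces is the restriction of a continuous definable function on a definable superset. By saturation, a small intersection of open definable sets is open, and closure commutes with small directed intersections of definable sets.

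Let $M$ be a small model containing the relevant parameters. We write $\w X=\w X(M)$ for the set of complete types over $M$ in the space $X$, with the topology generated by the relatively open $M$-definable sets. This is a spectral space of Krull dimension at most $\dim X$ (see \cite{EJP:06}). For $\alpha\in\w X$, let $X_\alpha$ be the intersection of $X$ with all the open $M$-definable sets in $\alpha$. The only neighbourhood of $\alpha$ in $\w{X_\alpha}$ is the whole space.

The first lemma is a case of \cite[Lemma 3.1]{B:09}, credited there to Fornasiero. We check that it needs no field.

\begin{lemma}\label{fibers}
Let $f\colon X\to\M^d$ be a map and let $b\in\M^d$ be independent over $M$. Restriction of types is a homeomorphism from $\w{f^{-1}(b)}(M\langle b\rangle)$ onto the fiber of $\w X(M)$ over $\tp(b/M)$.
\end{lemma}
\begin{proof}
We may assume $X$ definable. Replacing the parameter $b$ by $f(x)$, we can write any $M\langle b\rangle$-definable subset of $f^{-1}(b)$ as $U\cap f^{-1}(b)$, with $U\subset X$ definable over $M$. So restriction is a continuous bijection. Suppose that $U\cap f^{-1}(b)$ is open in $f^{-1}(b)$ and contains $x$. In a chart, choose an open box $B\ni x$ with $B\cap f^{-1}(b)\subset U$, such that $b$ remains independent over $M$ and the endpoints of $B$. Then $B\cap f^{-1}(b')\subset U$ for all $b'$ near $b$, so $x$ is interior to $U$. Thus $U$ can be replaced by its interior in $X$.
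\end{proof}

\begin{lemma}[{cf.\ \cite[Thm.~2.2]{EMPRT:17}}]\label{tubes}
Let $X$ be a definable manifold, $b\in X$ and $\beta=\tp(b/M)$. In a chart, after permuting coordinates, write $b=(b',b'')$ with $b'$ independent over $M$ and $b''$ in $M\langle b'\rangle$. Every $M$-definable neighbourhood of $b$ contains an open $M$-definable cell
\[\{(x,y): x\in C,\ u_i(x)<y_i<v_i(x)\text{ for all }i\}\]
containing $b$. So $X_\beta$ is a directed intersection of cells, and $X$ is a finite union of open sets definably homeomorphic to cells.
\end{lemma}
\begin{proof}
The fiber of the neighbourhood over $b'$ contains a box around $b''$ with endpoints $u_i(b'),v_i(b')\in M\langle b'\rangle$. Take for $C$ a small enough $M$-definable cell containing $b'$. The last assertion follows by compactness.
\end{proof}

\begin{lemma}\label{manifold}
Let $H\le G$ be type-definable of dimension $d$. There is a definable $X$ with $H\subset X\subset G$ which is a definable $d$-manifold in the induced topology, and such that $H$ lies in the interior in $X$ of $Y\cap X$ for every definable $Y\supset H$. Moreover $H$ is open in $X$ and closed in $G$.
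\end{lemma}
\begin{proof}
Choose closed definable sets $X_0,X_1\supset H$ with $\dim X_0=d$ and $X_1X_1\subset X_0$. Given $Y$, choose a definable $X_2\supset H$ with $X_2X_2\subset X_1\cap Y$. Removing from $X_2$ a set of dimension $<d$, we obtain a definable $d$-manifold $V$ which is open in $X_0$. For $g\in H$ we have $gV\subset X_1\cap Y$ and $X_1\subset gX_0$, so $gV$ is open in $X_1$.

Let $g_0,\dots,g_d$ be independent generic points of $H$ over the parameters used so far. Given $h\in H$, some $g_i$ is still generic over $h$, by additivity of dimension. Then $g_i^{-1}h\in V$. So $\bigcup_ig_iV$ is a definable manifold, open in $X_1$, lying between $H$ and $Y$. Let $X$ be the one obtained from $Y=G$. By saturation $H$ is open in $X$. It is therefore a locally closed subgroup of $G$, hence closed.
\end{proof}

We always take $M$ large enough to define $X$, so that $H_\beta=X_\beta$ for $\beta\in\w H$. Since $H$ is closed, for every definable $W\supset H$ and every $k$ there is a symmetric definable $Y\supset H$ such that the closure of the product set $Y^k$ lies in $W$.

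For a definable set $Y\ni1$, let $Y^0$ be its definably connected component containing $1$. Put $H^0=\bigcap Y^0$, where $Y$ ranges over the definable supersets of $H$ (a small directed family of them suffices). We call $H$ {\bf connected} if $H=H^0$.

\begin{lemma}\label{components}
For each definable $Y\supset H$ there is a relatively definable subgroup $H_Y\le H$ of finite index with $H^0\subset H_Y\subset Y^0$. So $H^0$ is a normal subgroup. It lies in every type-definable subgroup of finite index.
\end{lemma}
\begin{proof}
Choose a definable $Y_1\supset H$ with $Y_1Y_1\subset Y$, and put $D=H\cap Y^0$. If $h,h'\in H$ lie in one component of $Y_1$, then $hx$ and $h'x$ lie in one component of $Y$ for every $x\in H$. So $h^{-1}D=h'^{-1}D$. Hence $H_Y=\{h\in H:hD=D\}$ is as required. Finally, a type-definable subgroup of finite index and its complement in $H$ are closed and type-definable. So they are contained in disjoint closed definable sets, and we take for $Y$ the union of these.
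\end{proof}

\section{Cohomology}

We write $\HH^*(X)$ for the cohomology of the constant sheaf $\Z$ on $\w X$. A map is an {\bf equivalence} if it induces an isomorphism on $\HH^*$, and $X$ is {\bf acyclic} if the map from $X$ to a point is an equivalence.

\begin{fact}[\cite{Stacks,Sc:92}]\label{limit}
Sheaf cohomology of spectral spaces commutes with directed colimits of sheaves, turns directed inverse limits along spectral maps into direct limits, and vanishes above the Krull dimension.
\end{fact}

Thus $\HH^*(\bigcap_iX_i)=\varinjlim\HH^*(X_i)$ for a small directed family of spaces. For a map $f\colon E\to X$, the stalk of $R^q\w f_*\Z$ at $\alpha$ is $\HH^q(f^{-1}(X_\alpha))$. So, by the Leray spectral sequence, $f$ is an equivalence if every $f^{-1}(X_\alpha)$ is acyclic. Note also that an equivalence induces isomorphisms for every constant group of coefficients.

The next two statements adapt to our setting results of \cite{EJP:06,BF:09,EP:15}.

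\begin{lemma}\label{bands}
Let $f\le g$ be maps $X\to\ov\M$. The projection to $X$ from
\[[f,g]=\{(x,t): x\in X,\ f(x)\le t\le g(x)\}\]
is an equivalence. If $f<g$, so is the projection from the open band $(f,g)$.
\end{lemma}
\begin{proof}
For the first part we may assume $X=X_\alpha$, with $\alpha=\tp(a/M)$, and must show that $[f,g]$ is acyclic. Let $\xi$ be a class of degree $q$. Cover $[f,g]$ by finitely many open $M$-definable sets on each of which $\xi$ is zero (constant, if $q=0$). In the model $M\langle a\rangle$, subdivide $[f(a),g(a)]$ into finitely many closed intervals, each contained in the fiber over $a$ of one of these sets.

Each interior division point is an $M$-definable function of an independent subtuple of the coordinates of $a$. So it is $c_j(a)$ for an $M$-definable function $c_j$ continuous near $a$. Closed intervals are definably compact, so the inclusions persist for all $x$ near $a$, hence on all of $X_\alpha$. Thus $[f,g]$ is a union of closed bands $[c_j,c_{j+1}]$ on which $\xi$ is zero (constant). Consecutive bands meet in a copy of the acyclic space $X_\alpha$. By Mayer--Vietoris, $\xi$ is zero (constant).

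Now let $f<g$. On the closed band $\{(x,y,t):(x,y)\in[f,g),\ f(x)\le t\le g(x)\}$ over $[f,g)$, consider the map $(x,y,t)\mapsto(x,\min(y,t))$ to $[f,g)$. By the first part, the sections $t=f(x)$ and $t=g(x)$ induce the same map in cohomology. So the retraction of $[f,g)$ onto the graph of $f$ induces the identity, and $[f,g)\to X$ is an equivalence. The same holds for $(f,g]$. Apply Mayer--Vietoris to $[f,g]=[f,g)\cup(f,g]$.
\end{proof}

\begin{proposition}\label{basic}
Let $X$ be a space.
\begin{enumerate}
\item For every cell $C$, the projection $C\times X\to X$ is an equivalence.
\item $\HH^*(X)$ does not change when $M$ is enlarged.
\item If $X$ is a definable manifold, each $\HH^q(X)$ is finitely generated.
\item If $H$ is a type-definable group and $f\colon H\times X\to H$ is the projection, then $R^q\w f_*\Z$ is the constant sheaf $\HH^q(X)$.
\end{enumerate}
\end{proposition}
\begin{proof}
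(1) Iterate Lemma \ref{bands}.

(2) The type of a single element $b\notin M$ is a directed intersection of open intervals. So (1), Fact \ref{limit} and Lemma \ref{fibers} give the claim for $M\prec M\langle b\rangle$. Iterate, using Fact \ref{limit} at limit stages.

(3) This is clear for $q=0$. For $q>0$, take a finite cover by acyclic open definable sets (Lemma \ref{tubes}). In the spectral sequence of the cover, the nonzero terms of total degree $q$ involve only groups $\HH^j$ of intersections with $j<q$. Use induction on $q$.

(4) By (1) and Lemma \ref{tubes}, $\HH^q(X)\to\HH^q(H_\beta\times X)$ is an isomorphism for all $\beta$.
\end{proof}

We also need a form of Dold's theorem \cite{D:83}.

\begin{lemma}\label{dold}
Let $p$ be prime, and let $P=\Z/p$ act freely by $M$-definable homeomorphisms on an $M$-definable subset $Y$ of a definable group $G$. Let $E$ be a nonempty topological $P$-space with a continuous equivariant map to $\w Y$. Then the reduced sheaf cohomology of $E$ with coefficients in $\F_p$ is nonzero in some degree $\le\dim Y$.
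\end{lemma}
\begin{proof}
We first show that each $\tp(a/M)\in\w Y$ has a neighbourhood disjoint from its other $P$-translates. By \cite{P:88} there is an open $M$-definable $V\subset G$, with complement of smaller dimension, on which the coordinate functions are continuous. The set of $g$ with $Pa\not\subset gV$ has dimension $<\dim G$, so it misses some $g\in G(M)$. Hence there is a continuous $M$-definable $x\colon gV\to\M$ which is not constant on $Pa$. Let $J\subsetneq P$ be the set of $j$ for which $x(ja)$ is least, and put
\[U=\{y\in Y: Py\subset gV,\ x(jy)<x(j'y)\text{ for all }j\in J,\ j'\notin J\}.\]
If $y$ and $iy$ both lie in $U$, then $J+i=J$, so $i=0$. Thus $U$ is the required neighbourhood.

It follows that $\w Y\to\w Y/P$ and $E\to E/P$ are coverings, and that $\w Y/P$ is spectral of Krull dimension at most $d=\dim Y$. If the conclusion failed, the Cartan--Leray spectral sequence would make $\HH^{d+1}(P;\F_p)\to\HH^{d+1}(E/P;\F_p)$ injective. But its source is nonzero, and it factors through $\HH^{d+1}(\w Y/P;\F_p)=0$.
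\end{proof}

\section{Roots}

As in \cite{EMPRT:17}, a {\bf path} is a continuous definable function whose domain $I$ is a concatenation of finitely many closed bounded intervals, each with either orientation. The structure induced on $I$ is o-minimal with definable choice, so Lemma \ref{bands} applies to it.

Cells are path connected. Indeed, to lift a path from the base of a band $(f,g)$, take a definable lift, replace it by a lift of constant height near each discontinuity, and join the pieces by vertical segments. By Lemma \ref{tubes}, every definably connected definable manifold is path connected.

In the next two statements $A$ is a definable abelian group of dimension at most $n$, written additively, and $p$ is a prime. The first is Alon's necklace theorem \cite{A:87} with $A$ in place of $\R^n$, and we follow the usual topological proof.

\begin{lemma}\label{necklace}
Let $\gamma\colon I\to A$ be a path and let $N=(p-1)n+1$. There are $t_0\le\dots\le t_{N+1}$, where $t_0,t_{N+1}$ are the endpoints of $I$, and a partition of $\{0,\dots,N\}$ into $p$ possibly empty classes, such that $\sum_i(\gamma(t_{i+1})-\gamma(t_i))$ is the same over each class.
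\end{lemma}
\begin{proof}
Let $P=\Z/p$ and $\Delta=\{t\in I^N:t_1\le\dots\le t_N\}$. For $J\subset\{0,\dots,N\}$, let $\Delta_J$ be the face where $t_i=t_{i+1}$ for all $i\notin J$. It is empty if $J=\emptyset$. Otherwise it is an iterated closed band, hence acyclic.

Take one copy of $\w\Delta$ for each $c\in P^{N+1}$, and glue the copies $c,c'$ along $\w{\Delta_J}$, where $J=\{i:c_i=c'_i\}$. Call the result $E$. The copies form a finite closed cover of $E$ whose nonempty intersections are acyclic. Its nerve is that of the cover of the $(N+1)$-fold join $P*\dots*P$ by its maximal simplices. So $E$ has the cohomology of this join, and its reduced cohomology vanishes in degrees $<N$.

Define $u_c\colon\Delta\to A^P$ by $u_c(t)_j=\sum_{c_i=j}(\gamma(t_{i+1})-\gamma(t_i))$. If the lemma fails, all the $u_c$ take values in the set $Y$ of non-constant tuples with sum $\gamma(t_{N+1})-\gamma(t_0)$. They glue to a continuous map $E\to\w Y$. It is equivariant when $P$ acts on $E$ by adding a constant to $c$, and on $Y$ by cyclic shifts. The latter action is free and $\dim Y\le(p-1)n<N$. This contradicts Lemma \ref{dold}.
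\end{proof}

The point of the following proposition is that the number of summands depends on neither $X$ nor $k$. The device of always keeping the share with fewest arcs comes from \cite{SW:85}. Related notions of convexity in o-minimal groups are studied in \cite{BEM:13}.

\begin{proposition}\label{roots}
Let $X\subset A$ be a definably connected definable set with $0,a\in X$. Let $X^+$ be the closure of the set of sums of $n+1$ elements of $X-X$. For every $k$ there are $a_0=a,a_1,\dots,a_k\in X^+$ with $pa_{i+1}=a_i$.
\end{proposition}
\begin{proof}
Let $B$ be an open box around $0$ in a chart. The set $X+B$ is open and definably connected, so it contains a path $\gamma$ from $0$ to $a$. Let $\Sigma$ be the set of sums of at most $n+1$ increments $\gamma(v)-\gamma(u)$. Then $a\in\Sigma$.

Given $c\in\Sigma$, concatenate translates of the corresponding arcs into a path from $0$ to $c$. Cut this path as in Lemma \ref{necklace}, and also at its at most $n$ junctions. There are at most $N+n+1=pn+2\le p(n+1)$ pieces, so one of the $p$ classes has at most $n+1$ pieces. Its sum $b$ lies in $\Sigma$ and satisfies $pb=c$.

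Hence there is a chain $a_0=a,\dots,a_k$ in $\Sigma$ with $pa_{i+1}=a_i$. There are only finitely many such chains in $A$, so one of them occurs for arbitrarily small $B$. That chain lies in $X^+$.
\end{proof}

For $g$ in a definable group $G$, let $A_g$ be the centre of the centralizer of $g$. These groups are abelian and uniformly definable, and $g\in A_g$. For definable groups, the unique divisibility below is due to Strzebonski \cite{St:94}.

\begin{theorem}\label{divisible}
Let $H\le G$ be type-definable and torsion free. Then $H$ is connected and uniquely divisible, and it has no proper type-definable subgroup of bounded index. Its image under any definable homomorphism is torsion free.
\end{theorem}
\begin{proof}
Suppose first that $G$ is abelian, and let $n=\dim G$. By Lemma \ref{components} and saturation, $H/H^0$ is a profinite abelian group, in which the $H_Y/H^0$ are open. If it is nontrivial, so is one of its pro-$p$ Sylow subgroups. This gives $a\in H\setminus H^0$ such that, for each definable $Y\supset H$, we have $p^ka\in Y^0$ for large $k$.

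By saturation there is a definable $W\supset H$ on which multiplication by $p$ is injective, with $a\notin W^0$. Choose $Y$ with $(Y^0)^+\subset W$. This set is definably connected, so it lies in $W^0$. Choose $k$ with $p^ka\in Y^0$. Proposition \ref{roots} gives a chain $a_0=p^ka,\dots,a_k$ in $W^0$. Injectivity forces $a_i=p^{k-i}a$, so $a\in W^0$, a contradiction. Hence $H$ is connected. Now every $a\in H$ has a $p$-th root in every $(Y^0)^+$, hence in $H$ by saturation. So $H$ is divisible.

A nontrivial bounded quotient of $H$ by a type-definable subgroup would be a compact abelian group, and would have a nontrivial continuous character. The image of this character contains a nontrivial finite subgroup. Its preimage in $H$ would be type-definable, torsion free and not divisible, which we have just excluded.

For general $G$, apply this to the groups $H\cap A_g$ with $g\in H$, which cover $H$. We get that $H$ is connected, divisible, and without proper type-definable subgroups of bounded index. Let $z\in H\cap A_g$ satisfy $z^m=g$. Any $x\in H$ with $x^m=g$ commutes with $g$, hence with $z$. So $(xz^{-1})^m=1$ and $x=z$.

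Finally, the kernel in $H$ of a definable homomorphism is divisible. By uniqueness of roots, it contains $h\in H$ whenever it contains $h^m$ for some $m\ge1$.
\end{proof}

\section{Acyclicity}

\begin{theorem}\label{acyclic}
A type-definable subgroup $H$ of a group $G$ definable in an o-minimal structure is acyclic if and only if it is torsion free.
\end{theorem}
\begin{proof}
If $H$ has a subgroup $P$ of prime order, apply Lemma \ref{dold} to $\w H\subset\w G$, with $P$ acting by translation. It shows that $H$ is not acyclic.

Let $H$ be torsion free. It is connected, so $\HH^0(H)=\Z$. Let $q>0$, assume that $\HH^j(H)=0$ for $0<j<q$, and let $\xi\in\HH^q(H)$. We must show $\xi=0$.

We start with Hopf's argument, as in \cite{EO:04}. By Proposition \ref{basic}(4) and the Leray spectral sequence, every class in $\HH^q(H\times H)$ has the form $\mathrm{pr}_1^*\xi_1+\mathrm{pr}_2^*\xi_2$. Restricting to the two axes, we see that the pullback of $\xi$ by multiplication is $\mathrm{pr}_1^*\xi+\mathrm{pr}_2^*\xi$. Fix a prime $p$ and write $[p]$ for the $p$-th power map. It follows that $[p]^*\xi=p\xi$.

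Let $X$ be the manifold of Lemma \ref{manifold}. Shrinking it, we may assume that $\xi$ is the restriction of some $\eta\in\HH^q(X)$. By Theorem \ref{divisible}, saturation and Fact \ref{limit}, there is a definable open $W\subset X$ containing $H$ such that $[p]$ maps $W$ injectively into $X$ and
\[[p]^*\eta=p\,\eta|_W .\]
A continuous injective definable map between definable manifolds of the same dimension is open \cite{J:01}. So the inverse $r\colon[p](W)\to W$ is continuous.

Let $n=\dim G$, and choose a symmetric definable $Y\supset H$ such that the closure of $Y^{2n+2}$ lies in $W$. The set
\[V'=\{g\in G: g\in(Y\cap A_g)^0\}\]
is definable, because components in a definable family are uniformly definable. It contains $H$, because each $H\cap A_g$ is connected. For $g\in V'$, Proposition \ref{roots} in $A_g$ gives arbitrarily long chains of successive $p$-th roots of $g$ inside $W$. So \emph{every} iterate $r^k$ is defined on $V'$, and maps it continuously into $W$.

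Choose a definable $V$, open in $X$, with $H\subset V\subset V'$. On $V$ we have $r^k=[p]\circ r^{k+1}$, so $(r^k)^*\eta=p\,(r^{k+1})^*\eta$. Thus $\eta|_V$ is divisible by all powers of $p$ in $\HH^q(V)$. This group is finitely generated by Proposition \ref{basic}(3). Hence $\eta|_V$, and with it $\xi$, has finite order prime to $p$. Since $p$ was arbitrary, $\xi=0$.
\end{proof}

We shall use the theorem through the following relative form.

\begin{proposition}\label{product}
Let $H=LB$ be a type-definable group, where $L$ and $B$ are type-definable subgroups and $B$ is torsion free. Then the inclusion $L\to H$ is an equivalence.
\end{proposition}
\begin{proof}
By Theorem \ref{acyclic} and Proposition \ref{basic}(4), the projection $L\times B\to L$ is an equivalence, hence so is its section $l\mapsto(l,1)$. It remains to show that the multiplication $f\colon L\times B\to H$ is an equivalence. Its fibers are copies of $L\cap B$, hence acyclic. As $f$ need not be proper, we trivialize it locally.

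The group $\Gamma=L\times B$ acts on the source by $(l,b)(x,y)=(lx,yb^{-1})$, and transitively on $H$ by $(l,b)z=lzb^{-1}$. The map $f$ is equivariant. By Lemma \ref{manifold}, $\Gamma$ contains a definable set $\Omega$ of dimension $\dim\Gamma$, and we may assume $\Omega$ is defined over $M$.

Let $z\in H$, $\beta=\tp(z/M)$ and $M'=M\langle z\rangle$. The fibers of $\gamma\mapsto\gamma z$ on $\Gamma$ all have dimension $\dim\Gamma-\dim H$, so $\dim\Omega z=\dim H$. An $M'$-definable section $s\colon\Omega z\to\Omega$ is therefore continuous on a nonempty $M'$-definable open subset $U_0$ of $H$. Let $\gamma_0$ be its value at an $M'$-point of $U_0$. Put $U=\gamma_0^{-1}U_0$ and $\sigma(y)=\gamma_0^{-1}s(\gamma_0y)$. Then $U$ is a neighbourhood of $z$, and $\sigma(y)z=y$ for $y\in U$. So $(y,e)\mapsto\sigma(y)e$ is a homeomorphism $U\times f^{-1}(z)\to f^{-1}(U)$ defined over $M'$.

Write $z=(z',z'')$ as in Lemma \ref{tubes}. The first coordinates of every point of $H_\beta$ realize $\tp(z'/M)$. The part $D$ of $H_\beta$ lying over $z'$ is given by the intersection of all $M'$-definable open boxes around $z''$, so $D\subset U$. By Lemma \ref{fibers},
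\[\w{f^{-1}(H_\beta)}(M)\approx\w{f^{-1}(D)}(M')\approx\w{D\times f^{-1}(z)}(M').\]
The last space is acyclic by Proposition \ref{basic}(1),(2). Hence $f$ is an equivalence.
\end{proof}

\section{Groups of compact type}

If a type-definable group $L$ has a torsion free type-definable subgroup $N$ of bounded index, then $N$ lies in every type-definable subgroup of bounded index, by Theorem \ref{divisible}. So $N=L^{00}$, and $N$ is normal.

\begin{definition}
$L$ is of {\bf compact type} if it has such a subgroup and $L/L^{00}$ is a Lie group. A type-definable group is {\bf decomposable} if it has a subgroup of finite index of the form $LB$, with $L$ of compact type and $B$ type-definable and torsion free.
\end{definition}

\begin{remark}\label{closure}
Both properties pass to finite products, and to images under definable homomorphisms by Theorem \ref{divisible}. If a definable homomorphism $\phi$ has torsion free kernel on $H$, they pass from $\phi(H)$ to $H$, by taking preimages. A type-definable subgroup $L'$ of a group $L$ of compact type is of compact type, with $L'^{00}=L'\cap L^{00}$, since closed subgroups of Lie groups are Lie groups.
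\end{remark}

Let $N\lhd H$ be type-definable of bounded index, and let $M$ contain a point of each coset. Following \cite{B:07}, let $\Psi\colon\w H\to H/N$ send a type to the coset of its realizations. As $\dim N=\dim H$, Lemma \ref{manifold} shows that $N$ is open in $H$. So the preimage in $H$ of a closed subset of $H/N$ is closed and type-definable over $M$. It is thus an intersection of closed $M$-definable sets, and $\Psi$ is continuous.

\begin{proposition}\label{comparison}
If $L$ is of compact type, $\Psi^*\colon\HH^*(L/L^{00})\to\HH^*(L)$ is an isomorphism, for any constant coefficients.
\end{proposition}
\begin{proof}
The stalk of $R^q\Psi_*$ at $y$ is the direct limit of the groups $\HH^q(\Psi^{-1}C)$ over the closed neighbourhoods $C$ of $y$. By Fact \ref{limit} it equals $\HH^q(\Psi^{-1}y)$. The fiber $\Psi^{-1}y$ is a translate of $\w{L^{00}}$, which is acyclic by Theorem \ref{acyclic}.
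\end{proof}

We now reduce the question of decomposability to linear groups. Over a field, the two parts of the next lemma are known from \cite{CP:12} and \cite{HPP:11} respectively. We write $[G,G]_k$ for the set of products of $k$ commutators.

\begin{lemma}\label{centre}
Let $G$ be a definably connected definable group with no nontrivial normal torsion free definable subgroup, and let $Z$ be its centre.
\begin{enumerate}
\item $Z$ is of compact type, and $G/Z$ is a finite product of definably simple groups, each a linear semialgebraic group over a definable real closed field.
\item Every $Z\cap[G,G]_k$ is finite, and $G=Z[G,G]_{k_0}$ for some $k_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) A definable group which is not definably compact has an infinite torsion free definable subgroup \cite{PS:99}. So $Z$ is definably compact. Let $d=\dim Z$. The group $Z^{00}$ is divisible \cite{BOPP:05}. By \cite[Thms.~1.1, 1.2]{EMPRT:17}, $Z^0/Z^{00}$ is a $d$-torus and $Z^0[m]\cong(\Z/m)^d$ for all $m$. Counting torsion points shows that $Z^{00}$ is torsion free.

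Let $A\lhd G$ be definable and abelian. A sum of two torsion free definable subgroups of $A$ is torsion free. So there is a largest one; it is normal in $G$, hence trivial. If a definable homomorphism on a definable abelian group kills the torsion, its image is torsion free, because the identity component of its kernel is divisible. So every such homomorphism into $A$ is trivial.

Since $G$ centralizes each finite group $A[m]$, this applies to $a\mapsto[g,a]$, and gives $A\le Z$. Next let $A'\lhd G/Z$ be definable, abelian and definably connected. The commutator defines a bimultiplicative map $A'\times A'\to Z$. It is trivial when one argument has finite order $m$, as $Z[m]$ is finite. So it is trivial. The preimage of $A'$ is then abelian, and $A'=1$. Finally, a finite normal subgroup of $G/Z$ is central. For $y$ in its preimage, $x\mapsto[x,y]$ is a homomorphism from $G$ to some $Z[m]$, so $y\in Z$. Thus $G/Z$ has no nontrivial abelian normal subgroup, and \cite[Thm.~4.1]{PPS:00} gives the product decomposition.

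(2) The simple factors are perfect \cite[Claim 3.1]{HPP:11}, so $k_0$ exists by saturation. For the same reason, the preimages of distinct factors commute. So it suffices to treat a central extension $G$ by $Z$ of one simple factor $S$, over a field $R$.

The set $D_k=[G,G]_k$ is a definable image of $S^{2k}$. So $D=\bigcup_kD_k$ is a locally definable group of finite dimension in the structure induced on $R$. The usual construction from a generic point \cite{P:88,PPS:00} makes it a $C^1$ group over $R$ with definable charts. The group $S$ acts by conjugation on its tangent space $T$ at $1$. The action is trivial on the kernel $\mathfrak z$ of $T\to\operatorname{Lie}(S)$, which is the tangent space of $Z\cap D$.

By Weyl's theorem there is an invariant projection $T\to\mathfrak z$. It extends to a bi-invariant $\mathfrak z$-valued $1$-form $\omega$ on $D$. Bi-invariance gives $(f_1f_2)^*\omega=f_1^*\omega+f_2^*\omega$ for pointwise products of $C^1$ maps into $D$. So $\omega$ pulls back to zero under the product of commutators $D^{2k}\to D$, and this map has rank at most $\dim S$ everywhere. It sends $(D_{k_0})^{2k}$ onto $D_k$, whence $\dim D_k\le\dim S$ for all $k$. But $D_{k+k_0}\supset(Z\cap D_k)D_{k_0}$ has dimension at least $\dim S+\dim(Z\cap D_k)$. So $Z\cap D_k$ is finite.
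\end{proof}

Given any definable group $G$, divide $G^0$ by a normal torsion free definable subgroup of maximal dimension, and then by the centre. Call the result $G^{ss}$, with projection $\pi\colon G^0\to G^{ss}$. It is a product as in Lemma \ref{centre}(1).

\begin{proposition}\label{lifting}
If $L\le G^{ss}$ is of compact type, so is $\pi^{-1}(L)$. If $H\le G$ is type-definable and $\pi(H\cap G^0)$ is decomposable, so is $H$.
\end{proposition}
\begin{proof}
For the first claim, Remark \ref{closure} lets us assume that $G$ is as in Lemma \ref{centre}. Put $N=L^{00}$. We show that $\pi$ splits definably over $N$.

A definable section $G^{ss}\to[G,G]_{k_0}$ is continuous on an open set whose complement has smaller dimension. Translating by finitely many elements of $[G,G]$, we get a finite definable open cover $(U_i)$ of $G^{ss}$ and continuous sections $\sigma_i\colon U_i\to[G,G]_k$, for some $k$. The functions $\sigma_i\sigma_j^{-1}$ are continuous and take finitely many values in $Z$. So they form a \v Cech cocycle with values in the discrete group $Z$.

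By Theorem \ref{acyclic} this cocycle is a coboundary on $\w N$. Hence, after multiplying the $\sigma_i$ by locally constant definable $Z$-valued functions, they glue to a continuous definable section $s\colon N\to G$. We may assume $s(1)=1$. For fixed $x$, the function $y\mapsto s(x)s(y)s(xy)^{-1}$ is continuous and takes finitely many values. Since $N$ is connected, $s$ is a homomorphism.

Now $s(N)Z^{00}\cong N\times Z^{00}$ is torsion free and has bounded index in $\pi^{-1}(L)$. The quotient is a compact extension of $L/N$ by $Z/Z^{00}$, hence a Lie group.

For the second claim assume $H\le G^0$, and let $LB$ be a decomposition of a subgroup of finite index of $\pi(H)$. The groups $L_1=H\cap\pi^{-1}(L)$ and $B_1=H\cap\pi^{-1}(B)$ are of compact type. The image of $B_1^{00}$ has bounded index in $B$, so it equals $B$. Thus $L_1B_1^{00}=H\cap\pi^{-1}(LB)$.
\end{proof}

\section{Valuations}

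In this section we prove that every type-definable group is decomposable. The use of the ring of traces is modelled on the theory of subgroups of algebraic groups over local fields, as in \cite{Pk:98}. Lemma \ref{generation} is a uniform real analogue of the theorem of Tits on unbounded open subgroups \cite{Pr:82}.

Let $R$ be a definable real closed field and $\OO\subset R$ a convex subring, possibly $R$ itself, with maximal ideal $\mm$. We identify the residue field with a maximal subfield $k\subset\OO$, which is real closed and cofinal in $\OO$. A bar denotes the residue, and $\|\cdot\|$ the operator norm. If $\OO$ is type-definable, saturation shows that every small subset of $\OO$ is bounded by an element of $\OO$, and that every type-definable subset of $\mm$ is bounded by an element of $\mm$.

\begin{lemma}\label{trace}
Let $\Pi\le\GL_n(R)$ have all its traces in $\OO$. There is an $R$-linear map $\theta\colon\Mat_n(R)\to\Mat_m(R)$, for some $m$, with $\theta(1)=1$ and $\theta(\Pi)\subset\Mat_m(\OO)$, such that $\rho(h)=\ov{\theta(h)}$ is a homomorphism $\Pi\to\GL_m(k)$ with torsion free kernel. Moreover $\ov{\tr h}$ is a $k$-linear function of $\rho(h)$.
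\end{lemma}
\begin{proof}
Let $A$ be the $\OO$-span of $\Pi$, and let $J=\{a\in A:\tr(aA)\subset\mm\}$. This is a proper two-sided ideal containing $\mm A$. An $R$-linear relation can be scaled to have largest coefficient $1$, so the $k$-algebra $A/J$ has dimension $m\le n^2$. The form $\ov{\tr(ab)}$ is nondegenerate on it. Lift a basis to $e_1,\dots,e_m\in A$, and put
\[\theta(x)=\bigl(\tr(e_ie_j)\bigr)_{ij}^{-1}\,\bigl(\tr(e_ixe_j)\bigr)_{ij}.\]
The first matrix lies in $\GL_m(\OO)$, and $\rho(h)$ is the matrix of left multiplication by $h$ on $A/J$. It determines $h+J$ linearly, hence also $\ov{\tr h}$. If $h$ has finite order and $\rho(h)=1$, then $\tr h-n$ is a real algebraic number in $\mm$. So $\tr h=n$ and $h=1$.
\end{proof}

\begin{corollary}\label{bounded}
A type-definable $\Pi\le\GL_n(R)$ whose elements all have spectral radius $<2$ is of compact type.
\end{corollary}
\begin{proof}
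Take for $\OO$ the convex hull of $\Z$, so that $k=\R$ and $\rho$ is the standard part of $\theta$. Preimages of closed sets under $\rho$ are type-definable. So $\ker\rho$ is type-definable of bounded index, and the compact group $\Pi/\ker\rho$ embeds continuously in $\GL_m(\R)$.
\end{proof}

Each real simple Lie algebra $\mathfrak s$ has a basis with real algebraic structure constants which is orthonormal for the inner product given by a Cartan involution. The identity component $S$ of $\operatorname{Aut}(\mathfrak s\otimes R)$, written in this basis, will be called a {\bf standard simple group}. By transfer from $\R$, it has an Iwasawa decomposition $S=K\cdot AN$, with $K$ orthogonal and $AN$ torsion free. Also by transfer, every semisimple Lie algebra over $k$ is a sum of algebras $\mathfrak s\otimes k$. In a product of standard simple groups, let $\Omega_\delta$ be the set of $g$ with $\|g-1\|<\delta$ and $\|g^{-1}-1\|<\delta$.

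Call a definable group $G'$ {\bf orthogonal} to $R$ if every definable function from an interval of $R$ to $G'$ has finite image. A real closed field definable in an o-minimal expansion of $R$ is definably isomorphic to $R$ \cite{OPP:96}. So a product of linear groups over real closed fields not definably isomorphic to $R$ is orthogonal to $R$.

\begin{lemma}\label{ball}
Let $\OO$ be type-definable, let $S=S_1\times\dots\times S_e$ be a product of standard simple groups over $R$, and let $G'$ be orthogonal to $R$. Let $H\le S\times G'$ be type-definable. Suppose that its projection to $S$ has entries in $\OO$, and that the residue of this projection is Zariski dense in $S(k)$. Then $H\supset\Omega_\delta\times1$ for some positive $\delta\in k$.
\end{lemma}
\begin{proof}
Small subsets of $\OO$ are bounded in $\OO$. So it suffices to find, for each definable $Y\supset H$, a positive $\delta\in k$ with $\Omega_\delta\times1\subset Y$. Let $d=\dim S$, and choose a symmetric definable $Y_1\supset H$ with $Y_1^{4d}\subset Y$.

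Fix $j\le e$. Some matrix entry $x$ of the $S_j$-coordinate takes infinitely many residues on a countable subset of $H$. Let $c\in\OO$ bound the norms of the $S$-coordinates of this subset. The values of $x$ on the part of $Y_1$ whose $S$-coordinate has norm $\le c$ then contain an interval of length $\notin\mm$. Choose a definable section $\gamma$ of $x$ over this interval, with values in that part of $Y_1$.

On a subinterval of length $\ell\notin\mm$, the $G'$-coordinate of $\gamma$ is constant, the $S$-coordinate is $C^2$, and the entries of $\gamma'$ and $\gamma''$ are monotone and of constant sign. By the mean value theorem, these entries are bounded by $6c/\ell$ and $108c/\ell^2$ on the middle ninth. Let $t_0$ be the midpoint, and put $\gamma_j(t)=\gamma(t_0)^{-1}\gamma(t_0+t)$. For $|t|$ at most some positive element of $k$, this curve lies in $Y_1^2\cap(S\times1)$, and it is bounded by an element of $\OO$ together with its first two derivatives. Since $x(\gamma(t))=t$, the residue of $\gamma_j'(0)$ has nonzero $j$-th component.

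By Zariski density, the residues of the vectors $\Ad(h)\gamma_j'(0)$, for $h\in H$ and $j\le e$, span an ideal of the Lie algebra of $S(k)$. This ideal projects nontrivially to every factor, so it is everything. Choose $d$ of these vectors whose residues form a basis, given by pairs $(h_i,j_i)$, and put
\[\Phi(t_1,\dots,t_d)=\prod_{i=1}^dh_i\gamma_{j_i}(t_i)h_i^{-1}\in Y\cap(S\times1).\]

Let $\lambda$ be a linear projection, defined over $k$, from matrices onto $\operatorname{Lie}(S)$. The map $g\mapsto\lambda(g-1)$ is injective on some $\Omega_{\delta_0}$ with $0<\delta_0\in k$. The map $F=\lambda(\Phi-1)$ has $F(0)=0$, $DF(0)\in\GL_d(\OO)$, and second derivatives bounded by an element of $\OO$. So there is a positive $\eta\in k$ such that $\Phi(t)\in\Omega_{\delta_0}$ and $\|DF(0)^{-1}DF(t)-1\|\le1/2$ for $|t|\le\eta$. If $|y|<\eta/4$, the minimum of $|DF(0)^{-1}F(t)-y|$ on this ball is attained in the interior, and is therefore zero. Hence the image of $\Phi$ contains $\Omega_\delta$ for some positive $\delta\in k$.
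\end{proof}

\begin{lemma}\label{generation}
For each standard simple group $S$ there is $r\in\mathbb N$ such that the following holds over every real closed field. For all $\delta,c>0$ there is $T$ such that, if $h\in S$ and $\|h\|\ge T$, then every $g\in S$ with $\|g\|\le c$ lies in $(\Omega_\delta\cup h\Omega_\delta h^{-1})^r$.
\end{lemma}
\begin{proof}
For fixed $r$ the statement is first order, so we work over $\R$. We may assume $S$ is not compact. Let $E\ne0$ be a vector in the highest restricted root space, and put $U=\exp(\R E)$. There is a homomorphism $\SL_2(\R)\to S$ sending the upper unipotent group onto $U$, and the positive diagonal group onto a one-parameter subgroup $\Lambda\le A$.

We claim that $S=(\Omega_\delta\cup U)^{r_0}$ with $r_0$ independent of $\delta$. For any two distinct unipotent one-parameter subgroups $U_1,U_2$ of $\SL_2(\R)$ we have $\SL_2(\R)=(U_1U_2)^2$. So $\Lambda\subset(UwUw^{-1})^2$ for some $w\in\Omega_\delta$. The unipotent subgroups $V^+$ and $V^-$ contracted by the two ends of $\Lambda$ lie in $\Lambda\Omega_\delta\Lambda$. Their Lie algebras generate a nonzero ideal, so $V^+$ and $V^-$ generate $S$. By the Baire theorem and compactness, $K\subset(V^+V^-)^s$ for some $s$. The Weyl group acts irreducibly on $\operatorname{Lie}(A)$, so $A$ is a finite product of $K$-conjugates of $\Lambda$. As $S=KAK$, the claim follows.

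Put $U_\tau=\exp([-\tau,\tau]E)$. The open sets $(\Omega_\delta\cup U_\tau)^{r_0}\Omega_\delta$ increase with $\tau$ and cover $S$. Fix $\tau$ such that one of them contains the compact set $\{g:\|g\|\le c\}$.

Write $h=k_1ak_2$ with $k_1,k_2\in K$ and $a$ in the closed positive chamber. Then $a\exp(tE)a^{-1}=\exp(\|h\|tE)$. So $h\Omega_\delta h^{-1}\supset k_1U_\tau k_1^{-1}$ once $\|h\|$ is large enough. Both $\Omega_\delta$ and $\{g:\|g\|\le c\}$ are invariant under conjugation by $K$. Thus $r=r_0+1$ works.
\end{proof}

\begin{theorem}\label{decomposable}
Every type-definable subgroup $H$ of a definable group $G$ is decomposable.
\end{theorem}
\begin{proof}
We use induction on $\dim G$. By Proposition \ref{lifting} we may assume that $G$ is a product of linear semialgebraic groups over pairwise non-isomorphic (definably) real closed fields. If Corollary \ref{bounded} applies to every projection of $H$, then $H$ is of compact type. Otherwise we can write $G=S\times G'$, where $S\le\GL_n(R)$ is semialgebraic, $G'$ is orthogonal to $R$, and the projection $\Pi$ of $H$ to $S$ has an element of spectral radius $\ge2$.

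Let $\OO$ be the set of $x\in R$ such that $|x|$ is at most the spectral radius of some element of $\Pi$. It is type-definable, convex and closed under squaring, and it contains $2$. So it is a convex subring, and it contains the traces of $\Pi$. These traces are not bounded by an element of $\OO$: otherwise, by Newton's identities, the spectral radii would be too. Take $\theta$ and $\rho$ from Lemma \ref{trace}. Then $\rho(\Pi)$ is unbounded in $\Mat_m(k)$.

\emph{Step 1: passing to the Zariski closure of the residue.} Let $G_1\le\GL_m$ be the Zariski closure of $\rho(\Pi)$, an algebraic group over $k$. Any $\dim S+1$ entries of $\theta$ satisfy a nonzero polynomial relation on $S$. Scale it to have largest coefficient $1$ and take residues. This shows $\dim G_1\le\dim S$.

For $g,h\in\Pi$, both $\|\theta(gh)-\theta(g)\theta(h)\|$ and the distance from $\theta(h)$ to $G_1(R)$ lie in $\mm$. These quantities range over type-definable sets. So there is $\epsilon\in\mm$ such that $\theta$ induces a homomorphism $\Pi\to\GL_m(\OO/\epsilon\OO)$, each of whose values lifts to $G_1(R)\cap\GL_m(\OO)$. (If $\OO=R$, take $\epsilon=0$.) Hence
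\[H^\sharp=\{(h,h',g)\in H\times G_1(R):\ \theta(h)-g\in\epsilon\Mat_m(\OO)\},\]
where $h\in S$ and $h'\in G'$, is a type-definable group projecting onto $H$.

Let $H_1\le G_1(R)\times G'$ be its image under $(h,h',g)\mapsto(g,h')$. The kernel of this map embeds in $\ker\rho$, so it is torsion free. By Remark \ref{closure} it suffices to show that $H_1$ is decomposable. The projection of $H_1$ to $G_1(R)$ has entries in $\OO$, and its residue is $\rho(\Pi)$.

\emph{Step 2: splitting off a simple factor.} If $\operatorname{Lie}(G_1)$ is not semisimple, then $(G_1(R)\times G')^{ss}$ has dimension $<\dim G$. In that case we conclude by induction and Proposition \ref{lifting}.

Otherwise, in a suitable $k$-basis, $\Ad$ maps $G_1(R)^0$ onto a product $S_1\times\dots\times S_e$ of standard simple groups. By Proposition \ref{lifting} it suffices to treat the image $H_2$ of $H_1\cap(G_1(R)^0\times G')$ in $S_1\times\dots\times S_e\times G'$. The map $\Ad$ is a finite morphism defined over $k$. So $H_2$ satisfies the hypotheses of Lemma \ref{ball}, and its residue is still unbounded in some factor, say $S_1$.

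The group $H_2\cap S_1$ therefore contains some $\Omega_\delta$ with $0<\delta\in k$, and it is normalized by elements of $S_1$ whose norms are cofinal in $\OO$. For $c\in k$, the bound $T$ of Lemma \ref{generation} can be taken in $k$, since $k$ is an elementary subfield of $R$. So $H_2$ contains the group $Q$ of all elements of $S_1$ with entries in $\OO$. As the projection of $H_2$ to $S_1$ lies in $Q$, we get
\[H_2=Q\times H_3,\qquad H_3\le S_2\times\dots\times S_e\times G'.\]
The group $H_3$ is decomposable by induction. Finally $Q=K\cdot(Q\cap AN)$, where $K$ is of compact type by Corollary \ref{bounded} and $Q\cap AN$ is torsion free.
\end{proof}

\section{Comparison with Lie groups}

\begin{theorem}\label{main}
Let $H$ be a type-definable subgroup of a group definable in an o-minimal structure. Then $H/H^0$ is finite, $H/H^{00}$ is a compact Lie group, and $H^0=LB$ with $L$ of compact type and $B$ type-definable and torsion free. The Lie group $K=L/L^{00}$ is connected, and there are natural ring isomorphisms
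\[\HH^*(H^0)\xrightarrow{\ \cong\ }\HH^*(L)\xleftarrow{\ \cong\ }\HH^*(K)\]
for any constant ring of coefficients. So $H$ has the cohomology ring of the compact Lie group $K\times H/H^0$.
\end{theorem}
\begin{proof}
By Theorem \ref{decomposable} there is a subgroup $H'=LB$ of finite index. A type-definable subgroup $H''\le H'$ of bounded index contains $B$ and $L^{00}$, by Theorem \ref{divisible}. So $H''=(H''\cap L)B$, and $H''$ is determined by a closed subgroup of the compact Lie group $L/L^{00}$. These subgroups therefore satisfy the descending chain condition. Hence $H^{00}$ exists, and $H^0\le H'$ has finite index by Lemma \ref{components}.

Replace $L$ by $L\cap H^0$. Then $H^0=LB$, and $K$ maps continuously onto $H^0/H^{00}$, so $H/H^{00}$ is a Lie group. The isomorphisms are given by Propositions \ref{product} and \ref{comparison}. In degree zero they show that $K$ is connected.
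\end{proof}

This determines the exact range in which the comparison of \cite{B:09} holds.

\begin{corollary}\label{range}
For a type-definable group $H$ the following are equivalent:
\begin{enumerate}
\item $H^{00}$ is torsion free;
\item $H^{00}$ is acyclic;
\item $\Psi^*\colon\HH^*(H/H^{00};\Z)\to\HH^*(H;\Z)$ is an isomorphism.
\end{enumerate}
\end{corollary}
\begin{proof}
Theorem \ref{acyclic} gives (1)$\Leftrightarrow$(2), and Proposition \ref{comparison} gives (1)$\Rightarrow$(3). Assume (3). It then also holds for $H^0$. So the surjection $K\to H^0/H^{00}$ of connected compact Lie groups is an isomorphism in integral cohomology. Looking at the top degree, we see that it is a covering of degree one. Hence $L\cap H^{00}=L^{00}$, and $H^{00}=L^{00}B$ is acyclic by Proposition \ref{product}.
\end{proof}

\begin{corollary}
Let $G$ be a definably compact or solvable group definable in an arbitrary o-minimal structure. For every type-definable $H\le G$, the group $H^{00}=H\cap G^{00}$ is acyclic and $\Psi^*\colon\HH^*(H/H^{00})\to\HH^*(H)$ is an isomorphism. In particular $G^{00}$ is acyclic and $\HH^*(G/G^{00})\cong\HH^*(G)$.
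\end{corollary}
\begin{proof}
In both cases $G^{ss}$ is definably compact, so its linear factors are bounded. On each of them the supremum $s$ of the spectral radius satisfies $s^2\le s$, so Corollary \ref{bounded} applies. By Proposition \ref{lifting}, $G^0$ is of compact type. Hence so are $G$ and $H$.
\end{proof}

\begin{example}
Let $\OO$ be a type-definable convex subring of a definable real closed field $R$, and let $H=\SL_n(\OO)$ with $n\ge2$. This group is generated by its elementary subgroups, which are torsion free. So $H=H^{00}$, and the conditions of Corollary \ref{range} fail. In Theorem \ref{main} we can take $L=\mathrm{SO}_n(R)$, so $H$ has the cohomology of $\mathrm{SO}_n(\R)$. For every $\epsilon\in\mm$, the congruence subgroup $H\cap(1+\epsilon\Mat_n(\OO))$ is torsion free, hence acyclic.
\end{example}

\end{document}
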